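\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that triangle-free graphs of tree-width $t$ are $\lceil (t+3)/2\rceil$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kawarabayashi showed that $\lceil (t+3)/2\rceil$ colors suffice for triangle-free graphs
of tree-width $t$. We give a shorter proof, which keeps each bag covered by a small number of color classes
and edges. We also include a direct version of their argument that the bound is tight.
\end{abstract}

Many greedy bounds on the chromatic number are attained by cliques, and can be lowered when triangles are excluded.
For graphs of maximum degree $\Delta$, the greedy bound $\Delta+1$ drops to $O(\Delta/\log\Delta)$ by a theorem of
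Johansson~\cite{johansson}, and Molloy~\cite{molloy} sharpened this to $(1+o(1))\Delta/\log\Delta$.
Degeneracy behaves differently: there are $d$-degenerate graphs of arbitrarily large girth that still need $d+1$ colors,
see Kostochka and Ne\v{s}et\v{r}il~\cite{kn}.

This note concerns graphs of tree-width $t$, for which the greedy bound is $t+1$.
Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} discovered that in the absence of triangles, about half of these colors can be saved.

\begin{theorem}[\cite{dk}]\label{thm-main}
If $t\ge 1$ is an integer and $G$ is a triangle-free graph of tree-width at most $t$, then $\chi(G)\le\lceil (t+3)/2\rceil$.
\end{theorem}

They also showed that no further saving is possible.

\begin{theorem}[\cite{dk}]\label{thm-lower}
For each integer $t\ge 1$, some triangle-free graph $G$ of tree-width at most $t$ satisfies $\chi(G)\ge\lceil (t+3)/2\rceil$.
\end{theorem}

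The proof of Theorem~\ref{thm-main} in~\cite{dk}, the only earlier one we know of, is phrased in terms of on-line coloring.
Vertices are colored in the order given by the decomposition, under the invariant that no independent set in a bag receives all the colors.
The difficulty is to show that some color preserves this invariant. For that, a color is called forbidden if some
independent set receives exactly the other colors. The number of forbidden colors is bounded by a separate induction,
which deletes a uniquely colored vertex together with its neighbors, and the bound is then compared with the
number of neighbors of the new vertex.

We borrow the plan of coloring along the decomposition, but change the invariant.
With $k+1$ colors and bags of size at most $2k$, we require that
\begin{quote}
\emph{each bag is covered by at most $k$ sets, each of which is a color class or an edge.}
\end{quote}
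An independent set sees at most one color in each of these sets, and thus our invariant implies the one from~\cite{dk}.
The stronger invariant is easier to maintain, because the cover tells us which color to use: by the pigeonhole principle,
a cover with the fewest edges includes a color that appears at most once among the old vertices of the bag.
The new vertex either takes this color, or is adjacent to the vertex that has it, and then their edge replaces the color in the cover.
Forbidden colors and the induction that counts them are not needed.

The proof of Theorem~\ref{thm-main} is in Section~\ref{sec-upper}, and it uses only the textbook description of tree-width
recalled in Section~\ref{sec-chordal}. Section~\ref{sec-lower} is independent of it and proves Theorem~\ref{thm-lower};
the ideas there are those of~\cite{dk}, presented without on-line algorithms.

Let us mention some related results. In~\cite{dk}, the lower bound is extended to $K_r$-free graphs, and the exact answer
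for $r\ge 4$ is posed as a problem; we do not consider this setting here. Bradshaw~\cite{bradshaw} studied the fractional version of that
problem, and Bria\'nski, Hickingbotham, and Wood~\cite{bhw} adapted the lower bound to tree-depth.
Annor and Howerton~\cite{ah} applied Theorem~\ref{thm-main} to bound the chromatic number of triangle-free graphs
by means of their zero forcing number.

\section{Tree-width and chordal graphs}\label{sec-chordal}

In a \emph{tree decomposition} of a graph $G$, each node $z$ of a tree carries a \emph{bag} $\beta(z)\subseteq V(G)$.
The ends of every edge must share a bag, and the nodes whose bags contain any given vertex must form a non-empty subtree.
The graph $G$ has \emph{tree-width} at most $t$ if this can be achieved with bags of size at most $t+1$.

A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and $\omega(H)$ is the largest size of a clique in $H$.
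A graph is \emph{chordal} if it can be built from the null graph by adding vertices one at a time, so that the neighbors of each vertex
at the moment of its addition form a clique. The following fact is standard (see~\cite[Chapter 12]{diestel}), and we include its proof only for completeness.

\begin{lemma}\label{lemma-chordal}
A graph $G$ has tree-width at most $t$ if and only if it is a spanning subgraph of a chordal graph $H$ with $\omega(H)\le t+1$.
\end{lemma}
\begin{proof}
Given a tree decomposition with bags of size at most $t+1$, obtain $H$ by making each bag a clique. Root the tree, let $z_v$ be the node nearest to the root
whose bag contains $v$, and order the vertices $v$ by non-decreasing depth of $z_v$. If $u$ precedes $v$ and $u,v\in\beta(z)$,
then $z_v$ lies on the path from $z_u$ to $z$, and so $u\in\beta(z_v)$. Hence, $v$ and its earlier neighbors in $H$
all lie in the clique $\beta(z_v)$, as required.

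Conversely, while building $H$, keep a tree decomposition in which every clique lies in a bag: when $v$ is added with neighborhood $B$,
attach a leaf with bag $B\cup\{v\}$ to a node whose bag contains $B$.
\end{proof}

\section{Non-colorability}\label{sec-lower}

Fix $t\ge 1$. We use a universal graph, as in~\cite{dk} and~\cite{bradshaw}. Let $G_0$ and $H_0$ be null graphs.
To obtain $G_{i+1}$ and $H_{i+1}$ from $G_i$ and $H_i$, consider each clique $B$ of $H_i$ with $|B|\le t$ and each set $N\subseteq B$ independent in $G_i$,
and add a new vertex with neighborhood $N$ in $G_{i+1}$ and neighborhood $B$ in $H_{i+1}$.
Every $G_i$ is triangle-free, and it has tree-width at most $t$ by Lemma~\ref{lemma-chordal}.
The infinite graphs $G_\infty=\bigcup_i G_i$ and $H_\infty=\bigcup_i H_i$ satisfy $\omega(H_\infty)\le t+1$ and have the following property.
\begin{itemize}
\item[$(\star)$] If $B$ is a clique of $H_\infty$ with $|B|\le t$ and $N\subseteq B$ is independent in $G_\infty$, then for some vertex $v\notin B$,
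the set $B\cup\{v\}$ is a clique of $H_\infty$ and the neighbors of $v$ in $G_\infty$ that belong to $B$ are exactly the vertices of $N$.
\end{itemize}
Given a coloring of $G_\infty$, call a set \emph{rainbow} if it is independent in $G_\infty$ and no two of its vertices have the same color.

\begin{lemma}\label{lemma-rainbow}
For every proper coloring $\varphi$ of $G_\infty$, some clique of $H_\infty$ of size greater than $t/2$ is rainbow.
\end{lemma}
\begin{proof}
Consider the pairs $(I,J)$ of rainbow sets such that $\varphi(I)=\varphi(J)$ and $I\cup J$ is a clique of $H_\infty$; one such pair is $(\emptyset,\emptyset)$.
Choose a pair with $|I|$ maximum, and subject to that with $|I\cup J|$ maximum. Suppose for a contradiction that $|I|\le t/2$.
Since $|J|=|I|$, we can apply $(\star)$ with $B=I\cup J$ and $N=I\setminus J$. The resulting vertex $v$ has no neighbor in $J$ in the graph $G_\infty$.

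If $\varphi(v)\notin\varphi(J)$, then $(J\cup\{v\},J\cup\{v\})$ is a better pair. Otherwise, $\varphi(v)=\varphi(u)$ for some $u\in I$,
and $u\in J$ because $v$ is adjacent to all of $I\setminus J$. But then $(I,(J\setminus\{u\})\cup\{v\})$ is a better pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Consider any proper coloring of $G_\infty$. By Lemma~\ref{lemma-rainbow}, $H_\infty$ has a rainbow clique $I$ of size $\lfloor t/2\rfloor+1\le t$,
and $(\star)$ with $B=N=I$ gives a vertex whose color does not appear on $I$. Thus, $\chi(G_\infty)\ge\lfloor t/2\rfloor+2=\lceil (t+3)/2\rceil$.
By the theorem of de Bruijn and Erd\H{o}s~\cite{dbe}, a graph is $c$-colorable for an integer $c$ whenever all its finite subgraphs are.
Hence, $\chi(G_i)\ge\lceil (t+3)/2\rceil$ for some $i$.
\end{proof}

\section{Colorability}\label{sec-upper}

Let $k$ be a positive integer, and let a graph $G$ be colored by the colors $1,\ldots,k+1$. A \emph{cover} of a set $X\subseteq V(G)$
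consists of a set $C$ of colors and a set $M$ of edges of $G$, with $|C|+|M|\le k$, such that each vertex of $X$ has its color in $C$ or is an end of an edge of $M$.
The edges of $M$ need not lie inside $X$, and so a cover of $X$ is also a cover of each subset of $X$.

\begin{lemma}\label{lemma-cover}
Let $G$ be a triangle-free spanning subgraph of a chordal graph $H$ with $\omega(H)\le 2k$. Then $G$ has a proper $(k+1)$-coloring
in which every clique of $H$ has a cover.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$; the null graph is trivial. Let $v$ be the last vertex added in the construction of $H$.
Its neighborhood $B$ in $H$ is a clique, and $|B|<2k$. Color $G-v$ by the induction hypothesis.
Every clique of $H$ containing $v$ is a subset of $B\cup\{v\}$, so it suffices to color $v$ properly in such a way that this set has a cover.

Choose a cover $(C,M)$ of $B$ in $G-v$ with $|M|$ minimum. By adding colors to $C$, we can assume that $|C|+|M|=k$.
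If $xy\in M$, then $x$ lies in $B$ and is covered by nothing but $xy$, as otherwise we could replace $xy$ by the color of $y$.
Hence, the edges of $M$ cover $2|M|$ vertices of $B$, none of which has its color in $C$. This leaves
$|B|-2|M|<2|C|$ vertices, and thus some color $a\in C$ appears at most once on $B$.

If no neighbor of $v$ in $G$ has color $a$, then give $v$ the color $a$. Now $(C,M)$ is a cover of $B\cup\{v\}$.

Otherwise, $uv\in E(G)$ for the unique vertex $u\in B$ of color $a$, and $(C\setminus\{a\},M\cup\{uv\})$ is a cover of $B\cup\{v\}$
whichever color $v$ receives. Since $G$ is triangle-free, $v$ is adjacent in $G$ to at most one end of each edge of $M$.
Therefore, its neighbors in $G$ use at most $|C|+|M|=k$ colors, and a color remains for $v$.
\end{proof}

The bound on the chromatic number follows at once.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $k=\lceil (t+1)/2\rceil$. By Lemma~\ref{lemma-chordal}, $G$ is a spanning subgraph of a chordal graph $H$ with $\omega(H)\le t+1\le 2k$.
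Lemma~\ref{lemma-cover} gives $\chi(G)\le k+1=\lceil (t+3)/2\rceil$.
\end{proof}

\end{document}
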